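\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\inlsec}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.93\linewidth}{\textsc{#1}:\\[3pt]\textbf{Input:} #2\\[2pt]\textbf{Questions:} #3}}\end{center}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\env}{\mathsf{env}}
\newcommand{\Trans}{\mathsf{Trans}}
\newcommand{\Paths}{\mathsf{Paths}}
\newcommand{\tup}[1]{\langle #1\rangle}
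\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}[1]{#1{\uparrow}}
\newcommand{\down}[1]{#1{\downarrow}}

\title{Quantitative Verification of Pushdown Networks\\ by Variable Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted pushdown systems model recursive processes whose runs carry costs, delays, or other quantities. Nevatia and Basin recently showed that the aggregate weight of the runs between two configurations is computable over pumping semirings, and that this extends to acyclic networks when the semirings are uniformly thin. Their proof analyses a saturation procedure on trees labelled with symbolic weights.

We give a short proof of both results from one fact about formal languages. Every context-free language has a computable regular superset whose additional words are all forced by pumping the two sides of a loop independently. This superset is obtained by eliminating nonterminals one at a time. It has the same upward closure, the same downward closure, and the same weight in every pumping semiring. Using the two closures, we show that the traces which one process contributes to the runs of an acyclic network form an effectively context-free language. The network theorem follows, without any thinness assumption.
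\end{abstract}

\section{Introduction}

A quantitative analysis of a recursive program asks how much its runs cost, and not only whether they exist. Weighted pushdown systems (wPDSs) are a standard model for such questions \cite{BET03,RSJM05}. Each transition carries an element of an idempotent semiring. Weights are multiplied along a run and summed over all runs between two configurations. The classical algorithms compute this sum when the semiring has no infinite ascending chain.

Nevatia and Basin \cite{NB26} replace the chain condition by the axioms of a \emph{pumping semiring}, which cover, for instance, worst-case costs. They compute the sum for a single wPDS over any pumping semiring. Their main theorem computes it for each process of an acyclic network, provided that the semirings are \emph{uniformly thin}: either the unit is the least non-zero element in all of them, or it is the greatest element in all of them. In this paper, we give a simpler proof of that theorem, which also removes the proviso.

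\paragraph{Challenges}
There are two difficulties. First, the loops of a pushdown system are nested, so the summary of one loop takes part in the summaries of others. In \cite{NB26}, this is handled by saturating a set of derivation trees whose labels remember which weights have already been accelerated. Exactness and termination each need a separate case analysis. Second, a run of one process counts only if the other processes can accompany it. In \cite{NB26}, the network is first made linear, and weights and subword closures are then computed together in a product semiring, with one algorithm for each kind of thinness.

We deal with both difficulties at the level of languages, before any weight is considered. The following example shows the idea.

\subsection{A Motivating Example}\label{sec:example}

Consider three processes. A \emph{link} switches on and off at most $k$ times, where $k \in \nat \cup \{\infty\}$. A \emph{relay} pushes a packet for each on-off cycle that it observes, and afterwards pops and sends all its packets. A \emph{receiver} terminates only once it has observed two separate sends. Write $a$ for the steps that buffer a packet, and $b$ for those that send one. Apart from bookkeeping, the relay alone has the traces $a^mb^m$, for $m \in \nat$.

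The link enforces $m \le k$, and the receiver enforces $m \ge 2$. The first constraint is downward-closed, because the relay can miss what the link displays. The second is upward-closed, because the receiver can miss what the relay displays. Both are regular, so the surviving traces of the relay still form a context-free language. For $k = \infty$, it is $\{a^mb^m \mid m \ge 2\}$. A pumping semiring gives this language the same weight as the regular language $a^*aabb\,b^*$, and the latter weight can be read off from the expression. We will show that the same steps work for every acyclic network.

\subsection{Contributions}

Our main result is Theorem~\ref{thm:main}: quantitative reachability is computable for acyclic networks over arbitrary pumping semirings. The proof has three steps.

In Section~\ref{sec:envelopes}, we construct a \emph{regular envelope} of any context-free language, by induction on the number of nonterminals. In Section~\ref{sec:algorithm}, we show that a language and its envelope have the same weight, which solves the problem for a single wPDS. In Section~\ref{sec:networks}, we use envelopes to show that the local traces of each process form an effectively context-free language. This last step involves no weights.

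We take the definitions from \cite{NB26}, but none of its lemmas. Beyond these, we assume only textbook facts about regular and context-free languages. In particular, the computability of subword closures is a consequence of our proof. The ideas that we borrow are discussed in Section~\ref{sec:conclusion}.

\section{Notation and Background}

\subsection{Some Basic Definitions}

\inlsec{Words}
Alphabets are finite, $\epsilon$ is the empty word, and $[n] = \{1,\dots,n\}$. We write $u \sqsubseteq v$, and call $u$ a \emph{subword} of $v$, if $u$ results from deleting letters of $v$. For $L \subseteq \Sigma^*$, the \emph{downward closure} $\down{L}$ consists of the subwords of words in $L$, and the \emph{upward closure} $\up{L}$ consists of the words in $\Sigma^*$ with a subword in $L$. A language is \emph{downward-closed} (resp.\ \emph{upward-closed}) if it equals the respective closure.

\inlsec{Languages}
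We use the following effective constructions \cite{HU79}. Regular languages are closed under intersection, inverse homomorphisms, regular substitutions, and quotients by regular languages. Pushdown automata translate to context-free grammars. Context-free languages are closed under homomorphisms and under intersection with regular languages, and their emptiness is decidable.

\inlsec{Idempotent Semirings}
A semiring $\tup{S,\oplus,\otimes,\zero,\one}$ is \emph{idempotent} if $a \oplus a = a$ for all $a \in S$. We write $ab$ for $a \otimes b$, which need not be commutative. The semiring is ordered by $a \le b \iff a \oplus b = b$, and both operations are monotone. A countable sum $\bigoplus_i a_i$ is the least upper bound of its terms. We do not assume that it always exists. We do assume $\zero \ne \one$, since otherwise $S$ has a single element and there is nothing to compute.

A \emph{weight function} is a map $\wt\colon \Sigma \to S \setminus \{\zero\}$. We extend it multiplicatively to words, and put $\wt\sem{L} = \bigoplus_{w \in L} \wt(w)$ for $L \subseteq \Sigma^*$.

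\subsection{Weighted Pushdown Systems}

A \emph{pushdown system} has a finite set $Q$ of states, a stack, and a finite set $\Trans$ of transitions. A transition leads from one state to another. In doing so, it pushes a symbol, pops a given symbol, tests the top of the stack (possibly for the bottom marker), or ignores the stack. The input letters of \cite{NB26} have no effect on runs, and we omit them. A \emph{configuration} is a state together with a stack content.

The \emph{trace} of a run is its sequence of transitions, and $\Paths(c,c') \subseteq \Trans^*$ is the set of traces of runs from $c$ to $c'$. This language is effectively context-free: a pushdown automaton loads $c$, executes each transition as it reads it, and finally checks that it has reached $c'$. A \emph{wPDS} over $S$ is a pushdown system with a weight function on $\Trans$.

\section{Pumping Semirings and Quantitative Reachability}

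\subsection{Pumping Semirings}

\begin{definition}[\cite{NB26}]
A \emph{pumping semiring} is an idempotent semiring $S$ with an operation $a \mapsto a^\circledast$ subject to three conditions.
\begin{enumerate}
\item[(C1)] For all $b \in S$ and all non-zero $a,c \in S$, the sum $\bigoplus_{n \in \nat} a^n b c^n$ exists and equals $a^\circledast b c^\circledast$.
\item[(C2)] If $\bigoplus_i f_i$ exists, then $\bigoplus_i a f_i b$ exists and equals $a\big(\bigoplus_i f_i\big)b$, for all $a,b \in S$. Also, a countable sum may be evaluated by partitioning its terms into groups.
\item[(C3)] The operation $\circledast$ takes finitely many values.
\end{enumerate}
\end{definition}

As in \cite{NB26}, elements are finitely represented, and equality, $\oplus$, $\otimes$, and $\circledast$ are computable. We will use only (C1) and the first half of (C2).

\begin{example}\label{ex:nonthin}
The arctic semiring $\tup{\nat \cup \{\pm\infty\},\max,+,-\infty,0}$ of worst-case costs and the tropical semiring $\tup{\nat \cup \{\infty\},\min,+,\infty,0}$ of best-case costs are thin pumping semirings. Now extend the tropical semiring by an element $-\infty$ that stands for an unbounded refund, where $-\infty + x = -\infty$ for $x \ne \infty$, and $-\infty + \infty = \infty$. Put $(-\infty)^\circledast = -\infty$, and $x^\circledast = 0$ otherwise. The result is again a pumping semiring. It is not thin, since its unit $0$ lies strictly between the non-zero elements $1$ and $-\infty$.
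\end{example}

It is convenient to restate (C1) in terms of the Kleene star.

\begin{proposition}\label{prop:star}
In a pumping semiring, $a^* = \bigoplus_{n \in \nat} a^n$ exists and is computable for every $a$. Moreover,
\begin{equation}\label{eq:pump}
\bigoplus_{n \in \nat} a^n b c^n = a^* b c^* \qquad\text{whenever } a,c \ne \zero.
\end{equation}
\end{proposition}

The short calculation is in Appendix~\ref{app:star}.

\subsection{Quantitative Reachability}

We begin with the problem for a single process.

\problem{QuantReach}{A wPDS over a pumping semiring, and two configurations $c$ and $c'$.}{Is $c'$ reachable from $c$? What is $\wt\sem{\Paths(c,c')}$?}

\begin{theorem}\label{thm:single}
Given a context-free language $L \subseteq \Sigma^*$ and a weight function from $\Sigma$ to a pumping semiring, the sum $\wt\sem{L}$ exists and is computable. In particular, \textsc{QuantReach} is computable.
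\end{theorem}

We prove this in the next two sections.

\section{Regular Envelopes}\label{sec:envelopes}

\subsection{Pump-Closed Languages}

We first transfer (C1) from weights to languages.

\begin{definition}
A language $I \subseteq \Sigma^*$ is \emph{pump-closed} if, for all words $s,u,w,v,t$,
\[
\{s u^n w v^n t \mid n \in \nat\} \subseteq I \quad\Longrightarrow\quad s\,u^* w\, v^* t \subseteq I.
\]
\end{definition}

Any intersection of pump-closed languages is pump-closed, and so is $\Sigma^*$. Hence, every $L \subseteq \Sigma^*$ has a least pump-closed superset $\cl(L)$. We never need to compute it.

\begin{lemma}\label{lem:closed}
\begin{enumerate}[(a)]
\item Downward-closed languages and upward-closed languages are pump-closed.
\item For all languages $L_1,\dots,L_m$, we have $\cl(L_1)\cdots\cl(L_m) \subseteq \cl(L_1\cdots L_m)$.
\item If $I$ is pump-closed, and $G I H \subseteq I$ for non-empty languages $G$ and $H$, then $GI \subseteq I$ and $IH \subseteq I$.
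\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $n \ge i,j$, we have $swt \sqsubseteq s u^i w v^j t \sqsubseteq s u^n w v^n t$.

(b) Let $I = \cl(L_1\cdots L_m)$. For any languages $G$ and $H$, the language $\{y \mid GyH \subseteq I\}$ is pump-closed: apply the definition to $I$, with $s$ and $t$ replaced by $gs$ and $th$, for each $g \in G$ and $h \in H$. Thus, $GLH \subseteq I$ implies $G\,\cl(L)\,H \subseteq I$. Starting from $L_1\cdots L_m \subseteq I$, replace the factors by their closures one at a time.

(c) Let $u \in G$, $w \in I$, and $v \in H$. Then $u^n w v^n \in I$ for all $n$, so $uw \in I$ and $wv \in I$.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{thm:envelope}
Given a context-free language $L$, one can compute a regular language $\env(L)$ such that
\[
L \subseteq \env(L) \subseteq \cl(L).
\]
\end{theorem}

We call $\env(L)$ an \emph{envelope} of $L$; it may depend on the grammar. By Lemma~\ref{lem:closed}(a), it lies inside both $\down{L}$ and $\up{L}$, which gives the next statement.

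\begin{corollary}\label{cor:closures}
We have $\down{\env(L)} = \down{L}$ and $\up{\env(L)} = \up{L}$. If $L$ is downward-closed, then $\env(L) = L$.
\end{corollary}

\subsection{Eliminating Nonterminals}

For the induction, we allow regular sets of right-hand sides. A \emph{system} consists of a finite set $N$ of variables, disjoint from $\Sigma$, and a regular language $\rho_X \subseteq (\Sigma \cup N)^*$ for each $X \in N$. We extend a map $\sigma\colon N \to 2^{\Sigma^*}$ to words and languages over $\Sigma \cup N$ by substitution, leaving the letters of $\Sigma$ unchanged. It is a \emph{solution} if $\sigma(\rho_X) \subseteq \sigma(X)$ for all $X \in N$. A solution is \emph{good} if every $\sigma(X)$ is non-empty and pump-closed.

\begin{lemma}\label{lem:elimination}
Given a system, one can compute a solution $\theta$ with regular values such that $\theta(X) \subseteq \sigma(X)$ for every variable $X$ and every good solution $\sigma$.
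\end{lemma}

\begin{proof}
We use induction on $|N|$; the case $N = \emptyset$ is trivial. Pick $X \in N$, and let $\Omega = \Sigma \cup (N \setminus \{X\})$. Cut the words of $\rho_X$ at the occurrences of $X$, and sort the pieces by position. With $y$ and $y'$ ranging over $(\Sigma \cup N)^*$, put
\begin{align*}
B &= \rho_X \cap \Omega^*, &
M &= \{m \in \Omega^* \mid \exists y,y'.\ yXmXy' \in \rho_X\},\\
U &= \{u \in \Omega^* \mid \exists y.\ uXy \in \rho_X\}, &
V &= \{v \in \Omega^* \mid \exists y.\ yXv \in \rho_X\}.
\end{align*}
These languages are effectively regular, and $\rho_X \subseteq B \cup UX(MX)^*V$. Define
\[
E = U^*BV^*\,(M\,U^*BV^*)^* \subseteq \Omega^*.
\]
Each of $B$, $UE$, $EV$, and $EME$ is contained in $E$. Writing $[X{:=}E]$ for the substitution of $E$ for $X$, we therefore have
\begin{equation}\label{eq:large}
\rho_X[X{:=}E] \subseteq E.
\end{equation}

Next, we claim that every good solution $\sigma$ satisfies
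\begin{equation}\label{eq:small}
\sigma(E) \subseteq \sigma(X).
\end{equation}
Let $I = \sigma(X)$. Clearly $\sigma(B) \subseteq I$. The image of any word under $\sigma$ is non-empty, so we may use Lemma~\ref{lem:closed}(c) as follows.
\begin{itemize}
\item If $uXy \in \rho_X$, then $\sigma(u)\,I\,\sigma(y) \subseteq I$, so $\sigma(u)I \subseteq I$. Hence, $\sigma(U)I \subseteq I$. Symmetrically, $I\sigma(V) \subseteq I$.
\item If $yXmXy' \in \rho_X$, then $\sigma(yXm)\,I\,\sigma(y') \subseteq I$, so $\sigma(yXm)I \subseteq I$. This inclusion reads $\sigma(y)\,I\,\sigma(mX) \subseteq I$, so a second application gives $I\sigma(mX) \subseteq I$. Hence, $I\sigma(M)I \subseteq I$.
\end{itemize}
The first item yields $\sigma(U^*BV^*) \subseteq I$, and the second then yields \eqref{eq:small}.

Now consider the smaller system with right-hand sides $\rho_Y[X{:=}E]$, for $Y \ne X$. Let $\theta$ be its solution given by the induction hypothesis, and extend it by the regular value $\theta(X) = \theta(E)$. Then $\theta(\rho_Y) = \theta(\rho_Y[X{:=}E])$ for every $Y \in N$. This set lies in $\theta(Y)$, by the choice of $\theta$ if $Y \ne X$, and by \eqref{eq:large} if $Y = X$. Thus, $\theta$ solves the original system.

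Finally, let $\sigma$ be a good solution of the original system. By \eqref{eq:small}, we have $\sigma(\rho_Y[X{:=}E]) \subseteq \sigma(\rho_Y) \subseteq \sigma(Y)$, so $\sigma$ restricts to a good solution of the smaller system. Hence, $\theta(Y) \subseteq \sigma(Y)$ for $Y \ne X$, and $\theta(X) = \theta(E) \subseteq \sigma(E) \subseteq \sigma(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
If $L = \emptyset$, return $\emptyset$. Otherwise, trim the grammar so that every nonterminal $X$ generates a non-empty language $L_X$. View it as a system, with $\rho_X$ the set of right-hand sides of $X$, and let $\theta$ be as in Lemma~\ref{lem:elimination}. The map $X \mapsto L_X$ is the least solution, so $L_X \subseteq \theta(X)$. By Lemma~\ref{lem:closed}(b), the map $X \mapsto \cl(L_X)$ is also a solution. It is good, so $\theta(X) \subseteq \cl(L_X)$. Return the value of $\theta$ at the start symbol.
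\end{proof}

\section{An Algorithm for Quantitative Reachability}\label{sec:algorithm}

Fix a pumping semiring $S$ and a weight function $\wt\colon \Sigma \to S \setminus \{\zero\}$. To compute $\wt\sem{L}$, we evaluate a regular expression for $\env(L)$ in $S$. This is correct because upper bounds on weights define pump-closed languages.

There is one subtlety. Equation~\eqref{eq:pump} applies only to non-zero factors, while a word of non-zero letters may have weight $\zero$. The next lemma shows that this happens only in a harmless case.

\begin{lemma}\label{lem:zero}
If $xy = \zero$ for some non-zero $x,y \in S$, then $\one$ is the greatest element of $S$.
\end{lemma}

\begin{proof}
We first show that $a \ne \zero$ and $ac \le \one$ imply $c \le \one$. We may assume $c \ne \zero$. Since $a^{n+1}c^{n+1} = a^n(ac)c^n \le a^nc^n$, we have $a^nc^n \le \one$ for all $n$. By \eqref{eq:pump}, $c \le a^*c^* \le \one$.

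Now let $g \in S$, and use this implication twice. From $x(yg) = \zero \le \one$ we get $yg \le \one$, and from this we get $g \le \one$.
\end{proof}

\begin{lemma}\label{lem:bound}
For every $z \in S$, the language $I_z = \{w \in \Sigma^* \mid \wt(w) \le z\}$ is pump-closed.
\end{lemma}

\begin{proof}
Suppose $su^nwv^nt \in I_z$ for all $n$, and let $i,j \in \nat$. If $\wt(u)$ and $\wt(v)$ are non-zero, then by \eqref{eq:pump} and (C2),
\[
\wt(su^iwv^jt) \le \wt(s)\,\wt(u)^*\,\wt(w)\,\wt(v)^*\,\wt(t) = \bigoplus_{n \in \nat} \wt(su^nwv^nt) \le z.
\]
Otherwise, some product of non-zero elements is $\zero$, so Lemma~\ref{lem:zero} applies. Then $\wt(u),\wt(v) \le \one$, and $\wt(su^iwv^jt) \le \wt(swt) \le z$.
\end{proof}

For a regular expression $r$ with language $L(r)$, let $[r] \in S$ be its value when each letter is replaced by its weight, and $\emptyset$, $\epsilon$, union, concatenation, and star are read as $\zero$, $\one$, $\oplus$, $\otimes$, and $(\cdot)^*$.

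\begin{lemma}\label{lem:regex}
For every $z \in S$, we have $[r] \le z$ iff $L(r) \subseteq I_z$.
\end{lemma}

This is a standard structural induction from Kleene algebra \cite{Koz92}, which we include in Appendix~\ref{app:regex}.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Compute a regular expression $r$ for $\env(L)$. By Theorem~\ref{thm:envelope} and Lemmas~\ref{lem:bound} and~\ref{lem:regex}, for every $z \in S$,
\[
L \subseteq I_z \iff \env(L) \subseteq I_z \iff [r] \le z.
\]
Hence, $[r]$ is the least upper bound of the weights of the words in $L$. It is computable by Proposition~\ref{prop:star}. For \textsc{QuantReach}, take $L = \Paths(c,c')$, and answer the first question by an emptiness test.
\end{proof}

\section{Quantitative Network Verification}\label{sec:networks}

\subsection{Networks of Weighted Pushdown Systems}

We recall the model of \cite{ABT08,NB26}. A \emph{network} $\mathcal{N}$ has processes $1,\dots,n$. Process $p$ is a wPDS with states $Q^p$, transitions $\Trans^p$, semiring $S^p$, and weight function $\wt^p$. The sets $\Trans^p$ are disjoint. A channel relation specifies which processes each process \emph{observes}. Every $\delta \in \Trans^p$ has a \emph{guard} $\phi^\delta$, which is a set of tuples of states of $p$ and of the processes that $p$ observes.

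A \emph{global configuration} $\vc$ has a configuration $\vc^p$ for each process. In one step, a single process executes a transition whose guard contains the current states. Let $\Paths_{\mathcal{N}}(\vc,\vc')$ be the set of traces of global runs from $\vc$ to $\vc'$. For such a trace $\tau$, the \emph{local trace} $\tau^p$ is its restriction to $\Trans^p$. We put
\[
T_p = \{\tau^p \mid \tau \in \Paths_{\mathcal{N}}(\vc,\vc')\}
\qquad\text{and}\qquad
\sem{\vc,\vc'}_{\mathcal{N}} = \big\langle\, \wt^p\sem{T_p} \,\big\rangle_{p \in [n]}.
\]
Since sums are suprema, the $p$-th component is the sum of $\wt^p(\tau^p)$ over all global traces $\tau$, as in \cite{NB26}.

The network is \emph{acyclic} if the channel relation has no cycle. We then number the processes so that each observes only smaller ones, and regard $\phi^\delta$, for $\delta \in \Trans^p$, as a subset of $Q^1 \times \dots \times Q^p$.

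\subsection{Generalised Configuration Reachability}

\problem{GenConfigReach}{A network $\mathcal{N}$ in which every $S^p$ is a pumping semiring, and two global configurations $\vc$ and $\vc'$.}{Is $\vc'$ reachable from $\vc$? What is $\sem{\vc,\vc'}_{\mathcal{N}}$?}

\inlsec{Main Result}
The following theorem is proved in \cite[Sec.~7.2]{NB26} for uniformly thin semirings.

\begin{theorem}\label{thm:main}
\textsc{GenConfigReach} is computable for all acyclic networks. In particular, $\sem{\vc,\vc'}_{\mathcal{N}}$ always exists for such networks.
\end{theorem}

We derive it from a statement that does not mention weights.

\begin{theorem}\label{thm:local}
In an acyclic network, every $T_p$ is effectively context-free.
\end{theorem}

Indeed, $\vc'$ is reachable from $\vc$ iff $T_1 \ne \emptyset$, and Theorem~\ref{thm:single} computes each $\wt^p\sem{T_p}$. It remains to prove Theorem~\ref{thm:local}.

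\subsection{Computing the Local Traces}

\inlsec{Overview}
We annotate each transition with the states that it may depend on. A global run then becomes a word that each process can check separately. We summarise the processes before $p$ by a regular language $D_p$, and those after $p$ by a regular language $R_{p+1}$. Only the stack of $p$ is then left.

\inlsec{Events}
An \emph{event} of process $i$ is a pair $\tup{\delta,x}$ with $\delta \in \Trans^i$ and $x = \tup{x^1,\dots,x^i} \in \phi^\delta$. Let $\Sigma_i$ be the set of events of the processes $i,\dots,n$, so that $\Sigma_{n+1} = \emptyset$. We use two homomorphisms. The map $\pi_i\colon \Sigma_i^* \to \Sigma_{i+1}^*$ erases the events of process $i$. The map $h_i\colon \Sigma_1^* \to (\Trans^i)^*$ sends each event of process $i$ to its transition, and erases all other events.

Let process $i$ read words over $\Sigma_i$ as follows. It can read $\tup{\delta,x}$ only in the state $x^i$. If $\delta \in \Trans^i$, it executes $\delta$; otherwise, its configuration stays the same. Let $K_i \subseteq \Sigma_i^*$ be the set of words that take it from $\vc^i$ to $\vc'^i$. Like $\Paths(c,c')$, this language is effectively context-free. Define
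\[
W_{n+1} = \{\epsilon\}, \qquad W_i = K_i \cap \pi_i^{-1}(W_{i+1}).
\]

\begin{lemma}\label{lem:events}
For every process $p$, we have $T_p = h_p(W_1)$.
\end{lemma}

\begin{proof}
A word $w$ is in $W_1$ iff, for every $i$, its restriction to $\Sigma_i$ is in $K_i$. This says two things about each $i$. First, $h_i(w)$ is the trace of a run of process $i$ from $\vc^i$ to $\vc'^i$. Second, for each event $\tup{\delta,x}$ in $w$ of a process $j \ge i$, the entry $x^i$ is the state of process $i$ just before that event.

Thus, if $w \in W_1$ and we execute its transitions in order, then each is locally enabled, and its guard holds because $x \in \phi^\delta$ lists the current states. We obtain a global run from $\vc$ to $\vc'$ with local traces $h_i(w)$. Conversely, annotating the transitions of such a run with the current states gives a word in $W_1$.
\end{proof}

The key property of $K_i$ is that a process does not care whether it is observed.

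\begin{lemma}\label{lem:delete}
If $w \in K_i$ and $v \sqsubseteq \pi_i(w)$, then some $w' \sqsubseteq w$ satisfies $w' \in K_i$, $\pi_i(w') = v$, and $h_i(w') = h_i(w)$.
\end{lemma}

\begin{proof}
Delete from $w$ the letters whose deletion turns $\pi_i(w)$ into $v$. They are events of later processes, so they only test the state of process $i$.
\end{proof}

\inlsec{The Earlier Processes}
Define
\[
D_1 = \Sigma_1^*, \qquad D_{i+1} = \pi_i(D_i \cap K_i).
\]

\begin{lemma}\label{lem:forward}
For every process $p$, the language $D_p$ is downward-closed and effectively regular, and $T_p = h_p(D_p \cap W_p)$.
\end{lemma}

\begin{proof}
The first claim holds for $D_1$; assume it for $D_i$. Let $w \in D_i \cap K_i$ and $v \sqsubseteq \pi_i(w)$. The word $w'$ of Lemma~\ref{lem:delete} is again in $D_i \cap K_i$, so $v \in D_{i+1}$. Hence, $D_{i+1}$ is downward-closed. It is also effectively context-free, so it is effectively regular by Corollary~\ref{cor:closures}.

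For the second claim, the definitions give $\pi_i(D_i \cap W_i) = D_{i+1} \cap W_{i+1}$. For $i < p$, applying $\pi_i$ to a word does not change its image under $h_p$. So $h_p(D_p \cap W_p) = h_p(D_1 \cap W_1) = T_p$, by Lemma~\ref{lem:events}.
\end{proof}

\inlsec{The Later Processes}
For $i = n,\dots,1$, we compute a context-free language $C_i$ and a regular language $R_i$ over $\Sigma_i$:
\[
R_{n+1} = \{\epsilon\}, \qquad C_i = K_i \cap \pi_i^{-1}(R_{i+1}), \qquad R_i = \env(C_i).
\]

\begin{lemma}\label{lem:backward}
For every process $i$, we have $W_i \subseteq C_i$, and every $w \in C_i$ has a subword $w' \in W_i$ with $h_i(w') = h_i(w)$.
\end{lemma}

\begin{proof}
We prove this together with $W_i \subseteq R_i \subseteq \up{W_i}$, by descending induction. These inclusions hold for $n+1$; assume them for $i+1$. Then $W_i \subseteq C_i$ by definition. If $w \in C_i$, then $\pi_i(w) \in R_{i+1}$ has a subword $v \in W_{i+1}$, and Lemma~\ref{lem:delete} provides the required $w' \in W_i$. In particular, $W_i \subseteq C_i \subseteq \up{W_i}$. By Corollary~\ref{cor:closures}, $W_i \subseteq R_i \subseteq \up{C_i} \subseteq \up{W_i}$.
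\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $D_p$ is downward-closed, Lemma~\ref{lem:backward} gives $h_p(D_p \cap W_p) = h_p(D_p \cap C_p)$. By Lemma~\ref{lem:forward}, therefore,
\[
T_p = h_p(D_p \cap C_p).
\]
As $D_p$ is effectively regular and $C_p$ is effectively context-free, $T_p$ is effectively context-free.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Revisiting Our Example}

In the network of Section~\ref{sec:example}, the link, the relay, and the receiver are the processes $1$, $2$, and $3$. The words of $D_2$ record at most $k$ on-off cycles, and those of $R_3$ record at least two separate sends. Up to bookkeeping, $T_2 = \{a^mb^m \mid 2 \le m \le k\}$.

For $k = \infty$, this language has the grammar $X \to aXb \mid aabb$. One elimination step gives $B = \{aabb\}$, $U = \{a\}$, $V = \{b\}$, and $M = \emptyset$, so the envelope is $a^*aabb\,b^*$. Suppose that buffering costs $1$ and sending is free. The expression then evaluates to the worst-case cost $\infty$ in the arctic semiring, and to the best-case cost $2$ in the tropical semiring. The same expression serves every other pumping semiring, including the non-thin one of Example~\ref{ex:nonthin}.

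\section{Conclusion}\label{sec:conclusion}

We have reduced quantitative reachability in acyclic networks to one construction on grammars. The semiring enters only in the final evaluation of a regular expression. Thinness is not needed, and neither is (C3), because the construction stops when the nonterminals run out. Our concern has been computability, and we make no claim about complexity. We close by placing the argument among earlier work.

\paragraph{Weighted Pushdown Systems}
Pumping semirings, the two problems, and the first solutions are due to Nevatia and Basin \cite{NB26}, as is the observation that one mechanism can compute both weights and subword closures. To our knowledge, theirs is the only previous proof of these results. For a single system, the closest earlier work is that of Esparza, Kiefer, and Luttenberger \cite{EKL11}. By analysing derivation trees, they reduce polynomial systems to linear ones over several classes of $\omega$-continuous idempotent semirings. These include the lossy and the $1$-bounded semirings, which correspond to the two kinds of thinness.

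\paragraph{Regular Approximations and Closures}
The expression $E$ in Lemma~\ref{lem:elimination} is the approximation of Mohri and Nederhof \cite{MN01} for a single nonterminal. What we add is that, when applied to one nonterminal at a time, it stays inside $\cl(L)$. Applying it to a whole recursive component at once would not do. For $X \to aYb \mid cYd$ and $Y \to X \mid e$, that would introduce the word $aed$, which is outside the upward closure of $L_X$.

Eliminating variables from systems with regular right-hand sides follows the proofs of Parikh's theorem by Pilling \cite{Pil73} and by Hopkins and Kozen \cite{HK99}. Van Leeuwen \cite{vL78} used an induction on nonterminals to compute subword closures; see also \cite{Cou91,BLS15}. The computability of these closures, which Corollary~\ref{cor:closures} recovers, is thus classical. The operator $\cl$ and the proof of Lemma~\ref{lem:closed}(b) are modelled on ideal completions of Kleene algebras \cite{Koz90}.

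\paragraph{Network Verification}
Atig, Bouajjani, and Touili \cite{ABT08} decide reachability in acyclic networks either by propagating downward closures from the first process, or by propagating upward closures from the last. Nevatia and Basin add weights to each of these procedures, and choose between them according to the kind of thinness. Our languages $D_i$ and $R_i$ are the same two unweighted procedures, written over an alphabet of events so that no linearisation is required. We run both, and let them meet at the process whose weight is wanted. This yields its set of local traces exactly, which is why the network needs no assumption on the semirings beyond those for a single process.

\appendix

\section{Proof of Proposition~\ref{prop:star}}\label{app:star}

\begin{proof}
Clearly $\zero^* = \one$. Let $e = \one^\circledast$, and let $a,c \ne \zero$. Applying (C1) to the triples $\tup{a,\one,\one}$, $\tup{\one,\one,c}$, and $\tup{\one,b,\one}$ gives
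\[
a^* = a^\circledast e, \qquad c^* = e\,c^\circledast, \qquad b = e\,b\,e.
\]
So stars exist and are computable, and $a^*bc^* = a^\circledast (e\,b\,e)\, c^\circledast = a^\circledast b\, c^\circledast = \bigoplus_n a^nbc^n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:regex}}\label{app:regex}

\begin{proof}
We show by induction on $r$ that, for all $a,b,z \in S$,
\[
a\,[r]\,b \le z \iff a\,\wt(w)\,b \le z \text{ for all } w \in L(r).
\]
The lemma is the case $a = b = \one$. The claim is immediate for $\emptyset$, $\epsilon$, and letters. For a union, it follows from distributivity. For a concatenation $r_1r_2$, apply the hypothesis for $r_1$ with the outer factors $a$ and $[r_2]b$, and then the hypothesis for $r_2$ with the outer factors $a\,\wt(w_1)$ and $b$, for each $w_1 \in L(r_1)$. For a star, (C2) shows that $a[r]^*b \le z$ iff $a[r]^nb \le z$ for all $n$. By $n$ applications of the hypothesis for $r$, the $n$-th of these conditions holds iff $a\,\wt(w)\,b \le z$ for all $w \in L(r)^n$.
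\end{proof}

\end{document}
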